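\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\an}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of the Friedland--Peled Entropy Bounds for the
Monomer-Dimer Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedland and Peled bounded the monomer-dimer and dimer entropies of the
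$d$-dimensional grid from both sides by the entropies of cylinders. We derive
these bounds, for both models and all $d\ge2$, from two applications of the
Cauchy--Schwarz inequality and a single passage to the limit. Hammersley's
existence theorem and the eigenvalue estimates of the original proof are not
needed. The same argument gives the corresponding bounds for symmetric
subshifts of finite type.
\end{abstract}

\section{Introduction}

The entropy of a lattice model is the logarithm of the number of its
configurations, taken per site in the limit of large volume. In two or more
dimensions it is seldom known exactly. A very effective way to estimate it is
to roll the lattice into a cylinder of small circumference, whose entropy can
be computed, and to prove an inequality between the two entropies.

We consider the partitions of $\Z^d$, $d\ge2$, into \emph{monomers} (single
points) and \emph{dimers} (pairs of adjacent points), and also the partitions
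into dimers alone. Their entropies are denoted by $h_d$ and $\widetilde h_d$.
Fix one of the two models and call its entropy $h$. Let $H(n_1,\ldots,n_j)$ be
the entropy, per point of $\Z^{d-j}$, of the same model made periodic in the
first $j$ directions with periods $n_1,\ldots,n_j$, and put $H(0)=\log2$. The
main theorem of Friedland and Peled \cite[Theorem 6.5]{FP} states that
\begin{equation}\label{intro1}
 \frac{H(2r)}{2r}\ \ge\ h\ \ge\ \frac{H(p+2q)-H(2q)}{p}
\end{equation}
for all integers $p,r\ge1$ and $q\ge0$, and that
\begin{equation}\label{intro2}
 h\le\frac{\log\beta(n_1,\ldots,n_{d-1})}{n_1\cdots n_{d-1}},
 \qquad n_1,\ldots,n_{d-1}\text{ even}.
\end{equation}
Here $\beta$ is the spectral radius of the transfer matrix whose layer is the
torus with the given periods. Their eight-digit value of $h_2$ rests on these
inequalities.

Bounds obtained from a symmetric transfer matrix go back to Markley and Paul
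\cite{MaP} and to Calkin and Wilf \cite{CaW}. Ciucu \cite{Ciu} exploited the
symmetry of the dimer transfer matrix to prove (\ref{intro2}) for
$\widetilde h_3$. The spectral method was later extended to weighted models in
\cite{FP2}, and to planar constraints with symmetric edge-constrained strips
in \cite{LoM}. Two recent papers take other routes. He \cite{He} improves the
numerical upper bound on $\widetilde h_3$ by means of Csikv\'ari's inequality
for $2$-lifts \cite{Csi}, and does not treat lower bounds. Bui \cite{Bui},
whose method is the closest to ours, shows by reflection, the Cauchy--Schwarz
inequality and repeated doubling that the entropy of a symmetric subshift is
computable. His bounds involve counts on cubes with a boundary correction, and
are different from (\ref{intro1}) and (\ref{intro2}).

The proof in \cite{FP} first shows that the normalized logarithms of the
spectral radii converge to $h$ under three boundary conditions. For dimers
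this step depends on Hammersley's theorem \cite{Ham} on the entropy at a given
dimer density. Eigenvalue estimates then give (\ref{intro1}), and a separate
argument exchanging the coordinates gives (\ref{intro2}). Matrices for a
fourth boundary condition are used to make the lower bound explicit for $d=3$.

Our proof omits the first step altogether. We allow dimers to protrude in
every direction that is not periodic. Then the counts before and after one
more direction is closed up are exactly the sum of the entries and the trace
of a power of one symmetric matrix. The Cauchy--Schwarz inequality compares
these two finite counts directly, and in the limit it gives (\ref{intro1})
with an arbitrary cylinder in the role of $\Z^d$. All the other bounds follow
from this one by substitution. The only result we quote is Gelfand's formula,
which serves to express the conclusion in terms of $\beta$.

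The ingredients are not new. The symmetric matrix comes from \cite{Ciu,FP},
and closing one direction at a time is used for symmetric subshifts in
\cite[Section 3]{FP}. The Cauchy--Schwarz step is the standard one of
reflection positivity \cite{FILS}, and it has a well-known analog for walks in
graphs \cite{DrG}. Our contribution is the observation that these ingredients
alone give the whole theorem.

Section 2 contains the two matrix inequalities, Section 3 the definitions and
the transfer matrix, and Section 4 the proof of (\ref{intro1}) and
(\ref{intro2}). The last two sections are complements, on which that proof
does not depend. Section 5 treats symmetric subshifts. Section 6 verifies
directly that forbidding protrusions does not change $h$.

\section{Main Inequalities for Symmetric Matrices}

We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$. The all-ones vector is
$\one$, and $\|\cdot\|$ is the Euclidean norm.

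\begin{lemma}\label{cs}
Let $A$ be a symmetric $N\times N$ matrix with nonnegative entries, and put
$t_\ell:=\tr A^\ell$ and $w_\ell:=\one^\top A^\ell\one$ for $\ell\in\Z_+$. Then
for all $p,r\in\N$, $q\in\Z_+$ and $k\in\{2,4,8,\ldots\}$,
\begin{equation}\label{cs1}
 w_{2rk}\le N\,t_{2r}^{\,k},\qquad
 t_{p+2q}^{\,k}\le t_{2q}^{\,k-1}\,w_{kp+2q}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry,
\begin{equation}\label{inner}
 t_{a+b}=\sum_{i,j}(A^a)_{ij}(A^b)_{ij},\qquad a,b\in\Z_+.
\end{equation}
In particular $t_{2r}$ is the sum of the squares of the entries of $A^r$. The
Cauchy--Schwarz inequality, applied to each row of $A^r$, gives
$\|A^r\x\|^2\le t_{2r}\|\x\|^2$ for every vector $\x$. Using this $k$ times we
get $w_{2rk}=\|A^{rk}\one\|^2\le t_{2r}^{\,k}N$.

Applied to (\ref{inner}) with $a=q$ and $b=\ell+q$, the Cauchy--Schwarz
inequality gives $t_{\ell+2q}^{\,2}\le t_{2q}\,t_{2\ell+2q}$. Using this for
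$\ell=p,2p,4p,\ldots,kp/2$ we get
$t_{p+2q}^{\,k}\le t_{2q}^{\,k-1}\,t_{kp+2q}$. Finally
$t_{kp+2q}\le w_{kp+2q}$, because the entries of $A$ are nonnegative.
\end{proof}

\section{Dimer and Monomer-Dimer Covers of Cylinders}

Fix $d\ge2$ and let $\e_1,\ldots,\e_d$ be the unit vectors. For a tuple $\m$
of positive integers, let $|\m|$ be the product of its entries, with
$|\emptyset|=1$. Let $\an{\m}:=\prod_i\{1,\ldots,m_i\}$ be the box and
$T(\m):=\prod_i\Z/m_i\Z$ the torus with sides $m_i$. A \emph{cylinder} is a
set
\[
 X=T(\n)\times\an{\m},\qquad \n\in\N^j,\quad \m\in\N^{d-j},\quad 0\le j\le d.
\]
A \emph{monomer-dimer cover} of $X$ is a map
$\phi:X\to\{\zero,\pm\e_1,\ldots,\pm\e_d\}$ such that
\begin{equation}\label{rule}
 \phi(\x)=\e_i\iff\phi(\x+\e_i)=-\e_i
 \qquad\text{whenever }\x,\ \x+\e_i\in X.
\end{equation}
Thus $\zero$ marks a monomer, and the two halves of a dimer point at each
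other. A \emph{dimer cover} is one that omits the value $\zero$. Dimers may
protrude through the boundary of $X$. This is the encoding of
\cite[Section 4]{FP} with the colors renamed, so that periods $1$ and $2$ have
the same meaning here as there.

From now on \emph{cover} refers to either one of the two models. Let
$Z(\n;\m)$ be the number of covers of $T(\n)\times\an{\m}$, the periods being
written before the semicolon. For $j<d$ define
\begin{equation}\label{defH}
 H(\n):=\lim_{\m\to\infty}\frac{\log Z(\n;\m)}{|\m|},
\end{equation}
where $\m\to\infty$ means that every $m_i\to\infty$. The limit exists and is
finite for the usual reason. We have $Z(\n;\m)\ge1$, since all dimers can be
laid parallel to $\e_d$. Cutting $\an{\m}$ into translates of a fixed box
$\an{\ba}$ and $o(|\m|)$ leftover points gives
$Z(\n;\m)\le Z(\n;\ba)^{|\m|/|\ba|}(2d+1)^{o(|\m|)}$. Hence the upper limit of
the quotients in (\ref{defH}) equals their infimum.

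By the definitions in \cite{FP}, $h:=H(\emptyset)$ is $h_d$ or
$\widetilde h_d$, according to the model, and $H(n)$ is the quantity denoted
there by $\overline h_{d-1}(n)$ or $\breve h_{d-1}(n)$.

\begin{prop}\label{transfer}
Let $0\le j\le d-1$, $\n\in\N^j$ and $\m\in\N^{d-1-j}$. There is a symmetric
matrix $A$ of order $2^{|\n||\m|}$, with nonnegative entries, such that for
all $\ell\in\N$
\begin{equation}\label{counts}
 Z(\n;\ell,\m)=\one^\top A^\ell\one,\qquad Z(\n,\ell;\m)=\tr A^\ell.
\end{equation}
\end{prop}

\begin{proof}
For subsets $S,S'$ of the layer $T(\n)\times\{1\}\times\an{\m}$, let $A_{SS'}$
be the number of covers $\phi$ of this layer with $\phi^{-1}(-\e_{j+1})=S$ and
$\phi^{-1}(\e_{j+1})=S'$. Interchanging the values $\e_{j+1}$ and $-\e_{j+1}$
shows that $A_{SS'}=A_{S'S}$. When $\ell$ covered layers are stacked,
condition (\ref{rule}) for $i=j+1$ says that the set $S'$ of each layer is the
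set $S$ of the next. So $Z(\n;\ell,\m)$ is the sum of
$A_{S_0S_1}\cdots A_{S_{\ell-1}S_\ell}$ over all $S_0,\ldots,S_\ell$, and
$Z(\n,\ell;\m)$ is the same sum restricted to $S_\ell=S_0$.
\end{proof}

We use the second formula in (\ref{counts}) as a definition when $\ell=0$.
Thus $Z(\n,0;\m)=2^{|\n||\m|}$ and $H(\n,0)=|\n|\log2$. In particular
$H(0)=\log2$, as in \cite{FP}.

When $j=d-1$ the layer is the torus $T(\n)$, and $A$ is the matrix $B(\n)$ or
$\widetilde B(\n)$ of \cite[Section 6]{FP}. In both models we write
$\beta(\n)$ for its spectral radius. By Gelfand's formula
\cite[Corollary 5.6.14]{HoJ}, the spectral radius of a square matrix $A$ with
nonnegative entries is $\lim_{\ell\to\infty}(\one^\top A^\ell\one)^{1/\ell}$.
Therefore
\begin{equation}\label{beta}
 H(\n)=\log\beta(\n),\qquad\n\in\N^{d-1}.
\end{equation}

\section{Upper and Lower Bounds on $h_d$ and $\widetilde h_d$}

\begin{theo}\label{step}
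Let $0\le j\le d-2$ and $\n\in\N^j$. In both models, for all $p,r\in\N$ and
$q\in\Z_+$,
\begin{equation}\label{step1}
 \frac{H(\n,2r)}{2r}\ \ge\ H(\n)\ \ge\ \frac{H(\n,p+2q)-H(\n,2q)}{p}.
\end{equation}
\end{theo}

\begin{proof}
Let $k\in\{2,4,8,\ldots\}$ and $\m=(k,\ldots,k)\in\N^{d-1-j}$. For the matrix
of Proposition~\ref{transfer}, the inequalities (\ref{cs1}) read
\begin{align*}
 Z(\n;2rk,\m)&\le 2^{|\n||\m|}\,Z(\n,2r;\m)^k,\\
 Z(\n,p+2q;\m)^k&\le Z(\n,2q;\m)^{k-1}\,Z(\n;kp+2q,\m).
\end{align*}
Take logarithms, divide by $k|\m|$ and let $k\to\infty$. By (\ref{defH}) the
result is
\begin{equation}\label{step2}
 2rH(\n)\le H(\n,2r),\qquad H(\n,p+2q)\le H(\n,2q)+pH(\n),
\end{equation}
which is (\ref{step1}).
\end{proof}

\begin{theo}[{\cite[Theorem 6.5]{FP}}]\label{main}
For every $d\ge2$, the inequalities (\ref{intro1}) and (\ref{intro2}) hold
both for the monomer-dimer model and for the dimer model.
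\end{theo}

\begin{proof}
Inequality (\ref{intro1}) is the case $j=0$ of (\ref{step1}). If the entries
of $\n\in\N^{d-1}$ are even, then the upper bound in (\ref{step1}), used $d-1$
times, and (\ref{beta}) give
\[
 h\le\frac{H(n_1)}{n_1}\le\frac{H(n_1,n_2)}{n_1n_2}\le\cdots\le
 \frac{H(\n)}{|\n|}=\frac{\log\beta(\n)}{|\n|}.\qedhere
\]
\end{proof}

(The arXiv version of \cite{FP} prints (\ref{intro2}) without the logarithm.
The stronger form above is the one proved and used there.)

The convergence of the bounds, which is the starting point in \cite{FP}, is
now a consequence. By the lower bound in (\ref{step1}) with $q=0$ and $p=n_i$,
the two sides of the $i$th inequality in the last chain differ by at most
$(\log2)/n_i$. Hence
\[
 0\le\frac{\log\beta(\n)}{|\n|}-h\le\sum_{i=1}^{d-1}\frac{\log2}{n_i},
 \qquad n_1,\ldots,n_{d-1}\text{ even}.
\]
We also recover the bounds used for numerical work.

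\begin{corol}[{\cite[Theorem 6.6]{FP}}]
Let $p,r,t,u,v\in\N$ and $q,s\in\Z_+$. Put $\beta(0)=2$ and
$\beta(n,0)=\beta(0,n)=2^n$. In both models we have, for $d=2$,
\[
 \frac{\log\beta(2r)}{2r}\ge h\ge\frac{\log\beta(p+2q)-\log\beta(2q)}{p},
\]
and for $d=3$,
\begin{multline*}
 \frac{\log\beta(2r,2t)}{4rt}\ge h\\
 \ge\frac{\log\beta(p+2q,u+2s)-\log\beta(p+2q,2s)}{up}
 -\frac{\log\beta(2q,2v)}{2vp}.
\end{multline*}
\end{corol}

\begin{proof}
In view of (\ref{beta}), only the last inequality is not already in
Theorem~\ref{main}. For $d=3$, Theorem~\ref{step} with $j=1$ gives
\begin{gather*}
 H(p+2q)\ge\frac{\log\beta(p+2q,u+2s)-\log\beta(p+2q,2s)}{u},\\
 H(2q)\le\frac{\log\beta(2q,2v)}{2v},
\end{gather*}
where for $q=0$ the second line holds because both sides equal $\log2$.
Substitute these in the lower bound of (\ref{intro1}).
\end{proof}

\section{Bounds for Symmetric Subshifts}

Let $\Gamma_1,\ldots,\Gamma_d$ be digraphs on a set of $c$ colors. In this
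section only, a cover of a cylinder $X$ is a coloring $\phi$ such that
$(\phi(\x),\phi(\x+\e_i))\in\Gamma_i$ whenever $\x,\x+\e_i\in X$. Define $Z$
and $H$ as before, now allowing $H=-\infty$. As in \cite[Section 3]{FP}, a
period $0$ means that the corresponding coordinate and its digraph are
deleted.

\begin{theo}
Let $0\le j\le d-2$ and assume that $\Gamma_{j+1}$ is symmetric. Then
(\ref{step2}) holds for all $\n\in\N^j$, $p,r\in\N$ and $q\in\Z_+$.
\end{theo}

\begin{proof}
Index a $0$-$1$ matrix $A$ by the covers of the layer
$T(\n)\times\{1\}\times\an{\m}$, with $A_{\phi\psi}=1$ exactly when
$(\phi(\x),\psi(\x))\in\Gamma_{j+1}$ for all $\x$. It is symmetric and of order
at most $c^{|\n||\m|}$. For $\ell\in\Z_+$ we have $t_\ell=Z(\n,\ell;\m)$ and
$w_\ell=Z(\n;\ell+1,\m)$. (If the layer has no cover, these all vanish and
(\ref{cs1}) is trivial.) Pass to the limit in (\ref{cs1}) as in the proof of
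Theorem~\ref{step}. Replacing $2^{|\n||\m|}$ by $c^{|\n||\m|}$ and $\ell$ by
$\ell+1$ does not affect the limit.
\end{proof}

The case $j=0$ is \cite[Theorem 3.1]{FP}. If $\Gamma_1,\ldots,\Gamma_{d-1}$
are symmetric, the chain in the proof of Theorem~\ref{main} gives
\cite[Theorem 3.4]{FP}, since Gelfand's formula does not require $\Gamma_d$ to
be symmetric.

\section{Covers and Tilings Have the Same Entropy}

A \emph{tiling} of a box is a monomer-dimer or dimer cover with no protruding
dimer. Let $Z_0(\m)$ be the number of tilings of $\an{\m}$, and write $Z(\m)$
for $Z(\emptyset;\m)$. Some authors define $h$ by means of $Z_0$. For the
monomer-dimer model this makes no difference, since padding with monomers
gives $Z_0(\m)\le Z(\m)\le Z_0(m_1+2,\ldots,m_d+2)$. For dimers the equivalence
is deduced from \cite{Ham} in \cite[Theorem 4.1]{FP}. We include a direct
proof, so that our account is complete under either definition. It uses the
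familiar device of gluing reflected blocks, as in \cite{Bui}, and we claim no
novelty for it.

\begin{prop}
In the dimer model with $d\ge2$, we have
$\log Z_0(\m)/|\m|\to\widetilde h_d$ as $\m\to\infty$ with $|\m|$ even.
\end{prop}

\begin{proof}
Since $Z_0\le Z$, it suffices to bound the lower limit. Let $a$ be even and
let $Q$ be a cube of side $a$. There are $2da^{d-1}$ positions for a
protruding dimer, so some $M\ge2^{-2da^{d-1}}Z(a,\ldots,a)$ covers of $Q$ have
the same set of protruding dimers. Fill a cube $K$ of side $a^2$ with $a^d$
copies of $Q$, adjacent copies being mirror images in their common face. Give
each copy the image of any one of the $M$ covers. Adjacent copies agree on the
dimers between them, so we obtain $M^{a^d}$ covers of $K$.

Each of these extends to a tiling of the concentric cube of side $L=a^2+2a$.
Indeed, the added region consists of a slab of thickness $a$ on each face of
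$K$, together with boxes that have even sides and meet no protruding dimer.
Cut each slab into planar $2a\times a$ rectangles whose bottom row runs along
two adjacent copies of $Q$. The points of such a rectangle that are already
covered lie in its bottom row, symmetrically about the midpoint. The rectangle
is the disjoint union of the nested arches
\[
 (a+1-i,1)\to(a+1-i,i)\to(a+i,i)\to(a+i,1),\qquad i=1,\ldots,a.
\]
The $i$th arch is a path of $4i-2$ points, and either both of its ends are
already covered or neither is. So what remains of it can be tiled. Hence
$Z_0(L,\ldots,L)\ge M^{a^d}$.

Now let $|\m|$ be even, say with $m_1$ even. Pack
$\prod_i\lfloor m_i/L\rfloor$ cubes of side $L$ into a corner of $\an{\m}$. The
rest of the box meets each line parallel to $\e_1$ in an interval of even
length, and so can be tiled. Therefore the lower limit in question is at least
\[
 \frac{a^d\log M}{L^d}\ \ge\
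 \frac{\log Z(a,\ldots,a)-2da^{d-1}\log2}{(a+2)^d},
\]
and the right-hand side tends to $\widetilde h_d$ as $a\to\infty$.
\end{proof}

\begin{thebibliography}{MM}

\bibitem{Bui} V. Bui, Explicit entropy bounds for symmetric nearest-neighbor
subshifts, arXiv:2605.18164 (2026).

\bibitem{CaW} N.J. Calkin and H.S. Wilf, The number of independent sets in a
grid graph, \emph{SIAM J. Discrete Math.} 11 (1998), 54--60.

\bibitem{Ciu} M. Ciucu, An improved upper bound for the 3-dimensional dimer
problem, \emph{Duke Math.\ J.} 94 (1998), 1--11.

\bibitem{Csi} P. Csikv\'ari, Lower matching conjecture, and a new proof of
Schrijver's and Gurvits's theorems, \emph{J. Eur.\ Math.\ Soc.} 19 (2017),
1811--1844.

\bibitem{DrG} A. Dress and I. Gutman, The number of walks in a graph,
\emph{Appl.\ Math.\ Lett.} 16 (2003), 797--801.

\bibitem{FP} S. Friedland and U.N. Peled, Theory of computation of
multidimensional entropy with an application to the monomer-dimer problem,
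\emph{Adv.\ Appl.\ Math.} 34 (2005), 486--522. Statement numbers refer to
arXiv:math/0402009.

\bibitem{FP2} S. Friedland and U.N. Peled, The pressure, densities and first
order phase transitions associated with multidimensional SOFT,
arXiv:0906.5176 (2009).

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E.H. Lieb and B. Simon, Phase
transitions and reflection positivity I, \emph{Comm.\ Math.\ Phys.} 62 (1978),
1--34.

\bibitem{Ham} J.M. Hammersley, Existence theorems and Monte Carlo methods for
the monomer-dimer problem, in \emph{Research Papers in Statistics: Festschrift
for J. Neyman}, Wiley, London, 1966, 125--146.

\bibitem{He} Q. He, A new upper bound on the dimer constant of $\Z^3$,
arXiv:2607.28810 (2026).

\bibitem{HoJ} R.A. Horn and C.R. Johnson, \emph{Matrix Analysis}, 2nd ed.,
Cambridge University Press, 2012.

\bibitem{LoM} E. Louidor and B. Marcus, Improved lower bounds on capacities of
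symmetric 2-dimensional constraints using Rayleigh quotients,
arXiv:0903.1716 (2009).

\bibitem{MaP} N.G. Markley and M.E. Paul, Maximal measures and entropy for
$\Z^\nu$ subshifts of finite type, in \emph{Classical Mechanics and Dynamical
Systems}, Lecture Notes in Pure and Appl.\ Math.\ 70, Dekker, New York, 1981,
135--157.

\end{thebibliography}

\end{document}
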